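\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{assu}[theo]{Assumption}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem*{remas}{Remarks}
\numberwithin{equation}{section}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\n}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
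\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step #1: #2.}\ }

\title{Optimal Sobolev estimates\\ for two dimensional gravity water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact growth in time of the Sobolev norms of the $Z^k$-derivatives of small,
smooth, localized solutions of the two dimensional gravity water waves equation, where
$Z=t\partial_t+2x\px$. For data of size $\eps$, these norms were known to grow at most like a
small power of $t$. We bound them by $C\eps(1+\eps^2\log t)^k$, and we show that after division
by $(\log t)^k$ they converge to an explicit limit, which is positive for every non zero
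solution. Neither a derivative nor a vector field is lost, and any number of vector fields is
allowed, starting from one. The proof uses a Lyapunov functional for the linearization of the
asymptotic equation and, at high frequencies, a normal form followed by a weighted energy
inequality.
\end{abstract}

\section*{Introduction}

\subsection*{1. Description of the results}

Consider an ideal irrotational fluid of infinite depth, lying below a graph $y=\eta(t,x)$,
$x\in\R$, and moving under a gravity field of unit strength. Let $\psi$ be the trace of the
velocity potential and $G(\eta)$ the Dirichlet-Neumann operator. In the formulation of
Zakharov~\cite{Za} and Craig-Sulem~\cite{CS1}, the equations are
\begin{equation}\label{ww}
\partial_t\eta=G(\eta)\psi,\qquad
\partial_t\psi+\eta=\cF:=-\frac12\psi_x^2+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}.
\end{equation}
The velocity at the surface has components
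$B=(G(\eta)\psi+\eta_x\psi_x)/(1+\eta_x^2)$ and $V=\psi_x-B\eta_x$. With $\La=|D|^{1/2}$, and
with $T_B$ the paraproduct by $B$, we set as in \cite{AM,AD1}
\[
\omega=\psi-T_B\eta,\qquad u=\eta+i\La\psi,\qquad U=\eta+i\La\omega .
\]
The decay of solutions is measured by means of the vector field $Z=t\partial_t+2x\px$.

For localized data of size $\eps$, almost global existence is due to Wu~\cite{Wu}. Global
existence and modified scattering were obtained independently by Alazard-Delort \cite{AD1,AD2}
and Ionescu-Pusateri~\cite{IP}. The assumptions on the data were then weakened by
Ifrim-Tataru~\cite{IT} (following \cite{HIT}), by Wang~\cite{Wa} and by
Ai-Ifrim-Tataru~\cite{AIT}. In all these works the norms involving $Z$ are allowed to grow
like a power of~$t$. The main theorem of \cite{AD1} bounds $\n{Z^kU(t)}_{H^{s-k}}$ by
$C\eps t^{\delta_k}$, and its proof gives $\delta_k=O(\sqrt\eps)$. The best rate we know of is
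$\eps t^{C\eps^2}$, proved for one vector field in \cite{IT,AIT}.

We show here that the true growth is logarithmic. In the Sobolev space $H^{\sigma_k}$ where
$Z^kU$ is initially assumed to be small, we prove
\begin{gather}
\n{Z^kU(t)}_{H^{\sigma_k}}\le C\eps(1+\eps^2\log t)^k,\label{i1}\\
\lim_{t\to+\infty}(\log t)^{-k}\n{Z^kU(t)}_{H^{\sigma_k}}\in\,]0,+\infty[
\quad\text{if }u\not\equiv0.\label{i2}
\end{gather}
The upper bound for $k=0$ is not new: it follows from the known decay estimates and the quintic
energy inequality of Deng-Ionescu-Pusateri~\cite{DIP}. For $k\ge1$, the power $(\log t)^k$ may
be guessed by applying $Z^k$ to the logarithmic phase correction found in \cite{AD2,IP,IT}.
However, those expansions hold in norms weaker than the energy, and they use up a vector field.
The main point of this paper is that \eqref{i1} and \eqref{i2} hold for the last vector field
and the last derivative. We work with smooth solutions, and we do not improve on the regularity
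thresholds of \cite{IT,AIT}.

\subsection*{2. Strategy of the proof}

Each dyadic frequency $\la$ is treated in one way until the time $\max(\la,1/\la)^{1/\theta}$,
where $\theta$ is small, and in another way afterwards.

\medskip\noindent$\bullet$ \textbf{The linearized asymptotic equation}

After that time, losses of derivatives are harmless, and a semilinear normal form makes the
equation cubic. As long as one more vector field is available, the profile of $Z^ku$
approximately solves an ordinary differential equation, as in \cite{HN,IP,AD2}. As in
\cite{IT}, we integrate that equation from a time depending on the frequency. For the last
vector field the profile is only in $L^2$ and this approximation fails. We show that, in the
variable $y=|\xi|^{1/4}$, it has to be replaced by
\[
t\partial_tX=-i\cL X-i\fa^2e^{iD_y^2/(4t)}\overline X+\text{source terms},
\]
where $\fa$ is the asymptotic profile and $\cL$ is almost self-adjoint. Gronwall's lemma gives
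the rate $t^{C\eps^2}$ for this equation. We construct instead a Lyapunov functional, which
reduces it to an equation with a nilpotent generator. A related equation with constant
coefficients was studied by Banica and Vega~\cite{BV}, who found a logarithmic growth of its
zero Fourier mode.

\medskip\noindent$\bullet$ \textbf{High frequencies}

Before that time, if $\la$ is large, we write a quasi-linear system for the derivatives of
highest order. We remove its quadratic terms by decreasing orders, in the spirit of \cite{BFP}.
The coefficients which remain are $O(\eps^2/t)$, and they are smaller away from the region
$|x|\sim t$. A wave of high frequency is almost at rest, so it crosses this region only once.
We exploit this by a weight depending on $x/t$, which is a version of the ghost weight of
Alinhac~\cite{Al}.

\section{Statement of the main results}

\subsection{Main Sobolev estimate}

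Let $n_0$ be a large absolute integer. We fix $K\ge1$ and integers
$\sigma_0>\sigma_1>\dots>\sigma_K$ such that
\begin{equation}\label{sig}
\sigma_{k+1}\ge\tfrac12\sigma_k+n_0\quad(0\le k<K),\qquad \sigma_0-\sigma_K\ge n_0 .
\end{equation}
In particular $\sigma_K\ge2n_0$. For $k\le K$ we set
\[
M^{(k)}(t)=\sum_{p=0}^k\bigl(\n{Z^pU(t)}_{H^{\sigma_p}}+\n{Z^pu(t)}_{H^{\sigma_p-1/2}}\bigr).
\]
A solution of \eqref{ww} is called \emph{admissible} if $Z^pU$ and $Z^pu$, $p\le K$, are
continuous in time with values in these spaces. The Fourier transform is normalized to be
unitary.

\begin{theo}\label{T1}
There is an absolute integer $n_0$ with the following property. For any $K$, $(\sigma_k)$
satisfying \eqref{sig} and any $T_0>1$, there are $\eps_0,C>0$ such that every admissible
solution on an interval $[T_0,T[$, $T\le+\infty$, with $M^{(K)}(T_0)\le\eps\le\eps_0$,
satisfies on that interval
\begin{align}
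M^{(k)}(t)&\le C\eps(1+\eps^2\log t)^k &&(0\le k\le K),\label{m1}\\
\n{Z^lu(t)}_{W^{\sigma_{l+1}-n_0,\infty}}&\le C\eps t^{-1/2}(1+\eps^2\log t)^l
&&(0\le l<K).\label{m2}
\end{align}
\end{theo}

\begin{theo}\label{T2}
Assume moreover that $T=+\infty$. There is $f_\infty\in L^2(\R)$ such that
$\rho(\xi)=2\xi^4|f_\infty(\xi)|^2$ belongs to $H^1_{\rm loc}(\R\setminus\{0\})$ and, for
$0\le k\le K$,
\begin{equation}\label{m3}
(\log t)^{-k}e^{it|\xi|^{1/2}+i\rho\log t}\,\widehat{Z^kU}(t,\xi)\longrightarrow
(2i\xi\rho')^kf_\infty\quad\text{in }L^2(\jb{\xi}^{2\sigma_k}d\xi)
\end{equation}
as $t\to+\infty$. If $u\not\equiv0$, none of these limits is zero.
\end{theo}

Let us compare with \cite[Theorems 1.2.2 and 1.2.4]{AD1}. There, one fixes integers $s,s_1$
such that $s-s_1$ and $s_1-s/2$ are large enough. One obtains global solutions for data of size
$\eps$ in a norm involving $s_1$ powers of $x\px$. These solutions are admissible for $K=s_1$,
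$\sigma_k=s-k$, and they satisfy $M^{(K)}(T_0)=O(\eps)$ (see \cite[\S5.2]{AD1}). The quantity
estimated in \cite{AD1} by $C\eps t^{\delta_k}$ is
\[
M_s^{(k)}(t)=\sum_{p=0}^k\bigl(\n{Z^p\eta(t)}_{H^{s-p}}+\n{\La Z^p\omega(t)}_{H^{s-p}}\bigr).
\]
Since \eqref{sig} holds for these indices, we get the following.

\begin{coro}
For these solutions, for $\eps$ small and for every $k\le s_1$, one has
$M_s^{(k)}(t)\le C\eps(1+\eps^2\log t)^k$. If $u\not\equiv0$, then
$\liminf_{t\to+\infty}(\log t)^{-k}M_s^{(k)}(t)>0$.
\end{coro}

\begin{remas}
--- Theorem~\ref{T1} makes no a priori assumption of decay, and the number of vector fields is
not tied to the number of derivatives. For $K=1$, the only weight is one factor $x\px$, as in
\cite{IP,IT}. Local admissible solutions are provided in that case by
\cite[Propositions 1.2.1 and A.4.2]{AD1}, and \eqref{m1} allows one to continue them for all
times.

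--- For $k=0$, \eqref{m3} says that modified scattering holds in the Sobolev space of the data.
\end{remas}

\subsection{Notations and bootstrap assumptions}

We use a large integer $r_0$, small numbers $1\gg\nu\gg\kappa\gg\theta$, the integer
$n=\lceil2/\theta\rceil+5$, and $n_0\gg n$. All of them are absolute, and they are chosen in
this order. Next $\delta>0$ is taken small in terms of $\sigma_0$, and $\eps$ is taken small in
terms of everything else. In the exponents $C\nu$ and $C\theta$, the constant $C$ is absolute.
In $C\delta$ it may depend on $\sigma_0$, and we always have $C\delta\ll\theta$. The number
$\kappa$ may be decreased finitely many times, so that $t^{C\theta-\kappa}$ is again written
$t^{-\kappa}$. The letter $r$ denotes absolute losses of derivatives, all much smaller than
$n_0$. Implicit constants are independent of $\eps,t,T,\la$.

We write $\n\cdot$ for the $L^2$ norm and the corresponding operator norm, $f^+=f$,
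$f^-=\bar f$, and
\[
S=Z-2,\qquad \cD=t\partial_t,\qquad L=1+\eps^2\log t,\qquad \La(\xi)=|\xi|^{1/2}.
\]
The Hilbert transform $H$ has symbol $-i\sign\xi$. A \emph{homogeneous multiplier} $\mu(D)$ has
symbol $c_\pm|\xi|^d$ for $\pm\xi>0$, with $d\ge0$. We fix an even function
$\chi_0\in C_0^\infty(]-2,2[)$ equal to $1$ on $[-1,1]$, and a dyadic partition of unity
$P_\la=\varphi(|D|/\la)$, $\la\in2^{\mathbb Z}$, with $\varphi\in C_0^\infty(]\frac12,2[)$. We set
\[
\la_*=\max(\la,1/\la),\qquad T_\la=T_0\la_*^{1/\theta}.
\]

\begin{assu}\label{A}
The solution is admissible and, on $[T_0,T[$,
\[
M^{(K)}(t)\le\eps t^\delta,\qquad
\sum_{l<K}\n{Z^lu(t)}_{W^{\sigma_{l+1}-r_0,\infty}}\le\eps t^{-1/2+\delta}.
\]
\end{assu}

\begin{prop}\label{P0}
Under Assumption~\ref{A}, for $\eps$ small, \eqref{m1} holds, and \eqref{m2} holds with $r_0$
in place of $n_0$. If $T=+\infty$, the conclusions of Theorem~\ref{T2} hold.
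\end{prop}

Assumption~\ref{A} is in force in Sections \ref{S2} to \ref{S5}. If $T$ is finite we may,
after decreasing it, assume that it holds at $t=T$ too. The proposition and the theorems are
proved in Section~\ref{S6}.

\section{Estimates for the Dirichlet-Neumann operator}\label{S2}

We use two known facts about $G(\eta)$, both recalled in \cite[\S2.6]{AD1}. The first one is
the formula of Lannes~\cite{La} for the differential of $(\eta,\psi)\mapsto G(\eta)\psi$, which is
\begin{equation}\label{shape}
(\dot\eta,\dot\psi)\mapsto G(\eta)(\dot\psi-B\dot\eta)-\px(V\dot\eta).
\end{equation}
The second one is the Taylor expansion $G(\eta)\psi=|D|\psi+G_2+G_3+\cdots$ of \cite{CS1}, where
\begin{align*}
G_2&=-|D|(\eta|D|\psi)-\px(\eta\psi_x),\\
G_3&=|D|\bigl(\eta|D|(\eta|D|\psi)\bigr)+\tfrac12|D|(\eta^2\psi_{xx})+\tfrac12\px^2(\eta^2|D|\psi).
\end{align*}
The quadratic and cubic parts of $\cF$ are therefore
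\[
\cF_2=\tfrac12\bigl((|D|\psi)^2-\psi_x^2\bigr),\qquad
\cF_3=-(|D|\psi)\bigl(|D|(\eta|D|\psi)+\eta\psi_{xx}\bigr).
\]
The estimates we need will be read off the classical boundary integral equation. Set
$q[h](x,x')=(h(x)-h(x'))/(x-x')$, and let $\cA_1,\cA_2$ be the operators with kernels
$\frac1\pi\arctan q[\eta]$ and $\frac1{2\pi}\log(1+q[\eta]^2)$.

\begin{lemm}\label{LDN}
Let $\sigma\ge5$ be an integer. For $\eta\in H^\sigma$ small in $W^{2,\infty}$,
\begin{equation}\label{DN}
G(\eta)=|D|+\cK(\eta)\px,\qquad \cK(\eta)=(1-\px\cA_1)^{-1}\px(\cA_1H+\cA_2).
\end{equation}
The map $\eta\mapsto\cK(\eta)$ is $C^\infty$ with values in the bounded operators from $H^{-2}$
to $H^{\sigma-4}$. Each of its derivatives is bounded by a polynomial in $\n\eta_{H^\sigma}$.
\end{lemm}

\begin{proof}
Set $z(x)=x+i\eta(x)$. The function $V-iB$ is the trace of a holomorphic function decaying in
the fluid, and $h=(V-iB)z'$ equals $\psi_x-iG(\eta)\psi$. The Plemelj formula gives
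\[
h(x)=\frac1{i\pi}\,{\rm p.v.}\!\int\frac{z'(x)h(x')}{z(x)-z(x')}\,dx'
=-iHh(x)-\frac i\pi\px\int\log(1+iq[\eta])\,h(x')\,dx'.
\]
Its imaginary part is
\begin{equation}\label{BIE}
G(\eta)\psi=|D|\psi+\px\bigl(\cA_1G(\eta)\psi+\cA_2\psi_x\bigr).
\end{equation}
For any function $h$ we have $q[h]=\int_0^1h'(\tau x+(1-\tau)x')\,d\tau$. Hence the Fourier
transform of $q[h]$ is a constant multiple of
$\sign(\xi+\xi')\hat h(\xi+\xi')\mathbf 1_{\xi\xi'>0}$, and
\begin{equation}\label{q}
|q[h]|+|\px q[h]|\lesssim\n h_{W^{2,\infty}}\jb{x-x'}^{-1},\qquad
\n{q[h]}_{H^{j-1}(\R^2)}\lesssim\n h_{H^j}\quad(j\ge1).
\end{equation}
For $|x-x'|\ge1$, the kernel $\px q[h]$ is the sum of $h'(x)/(x-x')$ and of an integrable
kernel. So it defines an operator of norm $O(\n h_{W^{2,\infty}})$ on $L^p$, $1<p<\infty$.
Kernels with at least two factors $q$ satisfy Schur's test. Thus $1-\px\cA_1$ is invertible on
$L^p$ for $\eta$ small, and \eqref{DN} follows. Since $H^{\sigma-1}(\R^2)$ is an algebra, the
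kernels of $\cA_1,\cA_2$ are smooth functions of $\eta$ with values in that space, with
polynomial bounds. Such kernels map $H^{-2}$ to $H^{\sigma-3}$. We conclude by writing
$(1-\px\cA_1)^{-1}=1+\px\cA_1(1-\px\cA_1)^{-1}$.
\end{proof}

\begin{defi}
Let $p=1/\delta$ and $m\ge1$. We write $f\in\cO^m$ if, for some absolute $r$ and all $k<K$,
\begin{gather*}
\n{Z^kf}_{W^{\sigma_{k+1}-r_0-r,p}}\lesssim\eps^mt^{-m/2+C\delta},\\
\n{Z^kf}_{H^{\sigma_k-r}}+\n{Z^Kf}_{H^{\sigma_K-r_0-r}}\lesssim\eps^mt^{-(m-1)/2+C\delta}.
\end{gather*}
\end{defi}

By Assumption~\ref{A} and interpolation, $u\in\cO^1$.

\begin{lemm}\label{LO}
$i)$ One has $\cO^m\cdot\cO^{m'}\subset\cO^{m+m'}$. The class $\cO^m$ is preserved by homogeneous
multipliers, by composition with smooth functions vanishing at $0$, and by $G(\eta)$.

$ii)$ The functions $G(\eta)\psi-|D|\psi-G_2-G_3$ and $\cF-\cF_2-\cF_3$ are in $\cO^4$. If
$f\in\cO^1$, then $G(\eta)f-|D|f+|D|(\eta|D|f)+\px(\eta f_x)\in\cO^3$.

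In each case the increase of $r$ is independent of $r_0$.
\end{lemm}

\begin{proof}
Distribute $\px^jZ^k$ on a product. If $k<K$, we single out the factor with the most
$x$-derivatives. The other ones carry at most $\sigma_k/2\le\sigma_{k+1}-n_0$ such derivatives.
If $k=K$, we single out the factor with the most $Z$-derivatives. The other ones carry fewer
than $K$ of them, and at most $\sigma_K-r_0-r$ derivatives in $x$. In both cases, after
increasing $r$, all factors but one are estimated in $W^{3,p}\subset W^{2,\infty}$, and the last
one in $L^2$. For the $L^p$ bounds all factors are estimated in $W^{3,p}$. This settles products
and smooth functions. For multipliers we use $[Z,\mu(D)]=-2d\mu(D)$ and their boundedness, with
a loss, in $L^p$ Sobolev spaces.

On kernels, $\px$ and $Z$ act as $\px+\partial_{x'}$ and $Z+2x'\partial_{x'}+2$. The two vector
fields involved turn $q[h]$ into $q[h_x]$ and $q[Sh]$. So the same distribution applies to an
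operator with kernel $\px(q[\eta]^jF(q[\eta]))$, where either $j\ge2$ and $F$ is smooth, or
$j=1$ and $F=1$. If the factor singled out is the argument of the operator, we use the bounds in
the proof of Lemma~\ref{LDN}. If it is a factor $q[h]$ and $j\ge2$, we use the second bound
\eqref{q} for this factor, the first one for another factor, and the Cauchy-Schwarz inequality
in $x'$. If $j=1$, the operator is $\pi\px[h,H]$, which is made of products and multipliers.
Hence such an operator maps $\cO^m$ to $\cO^{m+j}$.

Next let $\tilde f=(1-\px\cA_1)^{-1}f$, with $f\in\cO^m$. Then $(1-\px\cA_1)\px^jZ^k\tilde f$ is
the sum of $\px^jZ^kf$ and of terms as above, with fewer derivatives on $\tilde f$. An induction
on $j+k$, first in $L^p$ and then in $L^2$, gives $\tilde f\in\cO^m$. The statements about
$G(\eta)$ follow by expanding the kernels and the inverse in \eqref{DN} to finite order. The one
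about $\cF$ is a consequence.
\end{proof}

\section{Normal form and reduction of the cubic terms}\label{S3}

In this section we pass to a cubic equation. We then describe the action of its nonlinearity at
frequency $\la$, for $t\ge T_\la$, when one of the three arguments has no localization.

\subsection{The cubic equation}

We use the following explicit form of the quadratic normal form (compare \cite{CS2,HIT,IP}):
\[
w=u+\tfrac12|D|(H\eta)^2+i\La H(H\eta\,|D|\psi).
\]
The identity $H(fg-Hf\,Hg)=fHg+gHf$ gives
\[
\cF_2=H(\psi_x|D|\psi),\qquad G_2-|D|(\psi_xH\eta)=|D|H(H\eta\,|D|\psi).
\]
Moreover $H(H\eta\,|D|\eta)=\frac12|D|(H\eta)^2$. So the quadratic terms cancel, and modulo $\cO^4$
\begin{equation}\label{cub0}
(\partial_t+i\La)w=G_3+|D|(H\eta\,HG_2)
+i\La\bigl[\cF_3+H(HG_2\,|D|\psi+H\eta\,|D|\cF_2)\bigr].
\end{equation}
Write the right hand side as $-i\cC(u,u,u)$, where $\cC$ is symmetric and $\R$-trilinear. Since
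$w-u\in\cO^2$, we may replace $u$ by $w$ in it. The form $\cC$ is a sum of terms
\begin{equation}\label{struct}
\mu_0(D)\bigl[\mu_1(D)w^\pm\cdot\mu_4(D)(\mu_2(D)w^\pm\cdot\mu_3(D)w^\pm)\bigr].
\end{equation}
Here the multipliers are homogeneous, of total degree $5/2$, with $\deg\mu_0\ge1/2$ and
$\mu_4\in\{1,\xi,|\xi|\}$. Set $w_k=S^kw$. By homogeneity, and since
$(\partial_t+i\La)S=(S+1)(\partial_t+i\La)$,
\begin{equation}\label{cub}
(\partial_t+i\La)w_k=-i\sum_{k_1+k_2+k_3=k}\frac{k!}{k_1!k_2!k_3!}\,
\cC(w_{k_1},w_{k_2},w_{k_3})+(S+1)^kR_4,\qquad R_4\in\cO^4 .
\end{equation}
Define the profiles
\[
f_k(t,\xi)=e^{it\La(\xi)}\hat w_k(t,\xi),\qquad \alpha_k=\sqrt2\,\xi^2f_k,
\qquad\text{so that}\quad\alpha_{k+1}=(\cD-2\xi\partial_\xi)\alpha_k .
\]
The profile of $\cC(w_{k_1},w_{k_2},w_{k_3})$ is
\[
I_{k_1k_2k_3}=\sum_{\iota\in\{\pm\}^3}\frac1{2\pi}\iint_{\sum\iota_j\xi_j=\xi}
e^{it\Phi_\iota}c_\iota\prod_{j=1}^3f_{k_j}^{\iota_j}(\xi_j)\,d\xi_1d\xi_3,
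\qquad\Phi_\iota=\La(\xi)-\sum_j\iota_j\La(\xi_j).
\]

\begin{lemm}\label{Lc}
The symbols $c_\iota(\xi_1,\xi_2,\xi_3)$ are real. If $\iota$ contains exactly one minus sign,
then $c_\iota(\xi,\xi,\xi)=|\xi|^{5/2}/6$.
\end{lemm}

\begin{proof}
Each term of \eqref{cub0} contains an even number of operators $H$ or $\px$. The real part is
linear in $\psi$ and the imaginary part is quadratic in $\psi$. As $\La\psi=(u-\bar u)/2i$, the
first claim follows. For the second one, by homogeneity and reflection, we take $u=e^{ix}$, that
is $\eta=\cos x$, $\psi=\sin x$. Then $G_2=0$ and $\cF_2=-\frac12\cos2x$. The first harmonics of
$G_3$, $\cF_3$ and $H(H\eta\,|D|\cF_2)$ are $\frac14\sin x$, $-\frac14\cos x$ and
$-\frac12\cos x$. So the coefficient of $e^{ix}$ in \eqref{cub0} is $-i/2$, and it is shared
equally by three values of $\iota$.
\end{proof}

\subsection{Regularization of the profiles}

By \eqref{cub} and Lemma~\ref{LO}, there are absolute integers $r,r_1$ such that
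\begin{align}
\n{\jb\xi^{\sigma_k-r}(f_k,\cD f_k)}&\lesssim\eps t^{C\delta}&&(k\le K),\label{f1}\\
\n{\jb\xi^{\sigma_{l+1}-r_1}(f_l,\cD f_l,\xi\partial_\xi f_l)}
+\n{|\xi|^{1/2}\jb\xi^{\sigma_{l+1}-r_1}f_l}_{L^\infty}&\lesssim\eps t^{C\delta}&&(l<K).\label{f2}
\end{align}
For \eqref{f2} we use the classes $\cO^m$ only for fewer than $K$ vector fields, together with
the bound $\n{w_K}_{H^{\sigma_K-2}}\lesssim\eps t^{2\delta}$, which requires no decay. Thus
$r_1$ does not depend on $r_0$. We take it larger than the loss $r$ in $w-u\in\cO^2$, and we now
fix $r_0=r_1+5$.

For $l<K$, with $\varrho\in C_0^\infty(\R)$ of integral one, set
\[
F_l(t,\xi)=\chi_0(t^{-\nu}\xi)\bigl(1-\chi_0(t^\nu\xi)\bigr)
\int f_l(t,e^{\tau t^{-\nu}}\xi)\varrho(\tau)\,d\tau,\qquad \hat W_l=e^{-it\La(\xi)}F_l .
\]
Every $\xi$-derivative of $\jb\xi^{\sigma_{l+1}}F_l$ and of $\jb\xi^{\sigma_{l+1}}\cD F_l$ is
$O(\eps t^{C\nu})$, with $C$ depending only on its order. Let
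$|w|_\sigma=\sum_\la\jb\la^\sigma\n{P_\la w}_{L^\infty}$. If $h$ is supported in $|\xi|\sim\la$,
the dispersive estimate bounds the function whose Fourier transform is $e^{-it\La(\xi)}h$ by
$Ct^{-1/2}\la^{3/4}\n h^{1/2}\n{h'}^{1/2}$. The averaging in $\tau$ changes $f_l$ by
$O(t^{-\nu}\n{\xi\partial_\xi f_l})$ in $L^2$, and likewise with weights. Summing over $\la$, we
deduce from \eqref{f2} that, for $\sigma=\sigma_{l+1}-r_1-1$,
\begin{equation}\label{disp}
|w_l|_\sigma+|W_l|_\sigma\lesssim\eps t^{-1/2+C\delta},\qquad
|w_l-W_l|_\sigma\lesssim\eps t^{-1/2-\nu/4+C\delta}.
\end{equation}
Finally, $\cC$ and each of its terms \eqref{struct} satisfy, for $\sigma\in\mathbb N$,
\begin{equation}\label{tri}
\n{\cC(h_1,h_2,h_3)}_{H^\sigma}\lesssim|h_1|_{\sigma+5}|h_2|_{\sigma+5}\n{h_3}_{H^{\sigma+5}}.
\end{equation}

\subsection{Reduction of the cubic terms}

Fix $\la$ and let $t\ge T_\la$, so that $\la_*\le t^\theta$. We treat positive frequencies, the
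negative ones being symmetric. Let $\varphi_\la=\varphi(\cdot/\la)$. In this subsection $\varphi$
may be any real function of $C_0^\infty(]0,\infty[)$. Let $\tilde\varphi_\la$ be a similar
cut-off, equal to $1$ near $\supp\varphi_\la$. We identify a function $g(\xi)$, $\xi>0$, with
the function $2y^{3/2}g(y^4)\mathbf 1_{y>0}$, which has the same norm in $L^2(\R_y)$, and we set
\[
\Theta=D_y^2/(4t).
\]
A function of $t\ge T_\la$ with values in $L^2$ is called \emph{negligible} if it may be written
$\partial_tE_1+E_2$ with $\n{E_1}+t\n{E_2}\lesssim\eps t^{-\kappa}$. We write $\equiv$ for
equality modulo such functions.

\begin{prop}\label{Pred}
Let $k_1,k_2<K$, $k_3\le K$, and let $\sigma$ be an integer with
$\sigma_K\le\sigma\le\min(\sigma_{k_1+1},\sigma_{k_2+1},\sigma_{k_3})$. Let $\zeta(t,\xi)$ be
supported in $\supp\tilde\varphi_\la$, equal to $1$ where $\tilde\varphi_\la=1$, with
$|\zeta|+|\cD\zeta|\lesssim1$. Then, with $g=\jb\la^\sigma\varphi_\la f_{k_3}$,
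\begin{equation}\label{red}
3\jb\la^\sigma\varphi_\la I_{k_1k_2k_3}\equiv
t^{-1}\bigl(\cL g+\zeta\alpha_{k_1}\alpha_{k_2}e^{i\Theta}\bar g\bigr).
\end{equation}
The operator $\cL=\cL_{k_1k_2}(t)$ satisfies $\n\cL\lesssim t^{C\theta}$,
$\n{[\partial_y,\cL]}\lesssim t^{1/4}$, and
\begin{equation}\label{Lloc}
\n{\cL h-2\tilde\varphi_\la^2\RE(\alpha_{k_1}\bar\alpha_{k_2})h}
\lesssim t^{-\kappa}\n h+t^{-3/4}\n{\partial_yh}.
\end{equation}
If $k_1=k_2$, then $\n{\cL-\cL^*}\lesssim t^{-3/4}$.

If $k_1=k_2=k_3=0$, $\la\ge1$, and if the third argument is replaced by
$w^\sharp=(1-\chi_0(20D/\la))w$, the same holds with $\sigma=\sigma_0$.
\end{prop}

\begin{proof}
We may assume $t$ large. We write $A\preceq A'$ for $A\lesssim t^{C\nu}A'$.

\step1{Smoothing}
We replace $w_{k_1},w_{k_2}$ by $W_{k_1},W_{k_2}$. We also replace $\mu_4=|\xi|$ by
$(\xi^2+t^{-2\nu})^{1/2}$ in \eqref{struct}. The difference of these two multipliers is a
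convolution with a function of $L^1$ norm $O(t^{-\nu})$. By \eqref{f1}, \eqref{disp}, and
\eqref{tri} in $H^{\sigma-r}$, the error is $O(\eps t^{-1-\nu/4+C\theta})$. In the last case of
the statement we use instead \eqref{tri} in $L^2$, and
$\n{w^\sharp}_{H^5}\lesssim\eps t^{C\delta}\la^{r-\sigma_0}$. We are left with the operators,
acting on $f_{k_3}^{\iota_3}(\xi')$, whose kernels are
\[
K_\iota(\xi,\xi')=\frac3{2\pi}\int_{\iota_1\xi_1+\iota_2\xi_2=h}
e^{it\Phi_\iota}\tilde c_\iota\,F_{k_1}^{\iota_1}(\xi_1)F_{k_2}^{\iota_2}(\xi_2)\,d\xi_1,
\qquad h=\xi-\iota_3\xi'.
\]
Here $\tilde c_\iota$ is the smoothed symbol, which is still real. The four frequencies are
$O(t^\nu)$, and $|\xi|,|\xi_1|,|\xi_2|\gtrsim t^{-\nu}$. The weight $\jb\la^\sigma$ is absorbed
by the three arguments, because $\jb\la\lesssim\jb{\xi_1}\jb{\xi_2}\jb{\xi'}$, and
$\jb\la\lesssim\jb{\xi'}$ in the last case. Once this is done, the amplitude, its
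$\cD$-derivative and their derivatives in $(\xi_1,\xi_2)$ are $\preceq1$. So are the derivatives
in $\xi'$ when $|\xi'|\sim\la$. The weighted functions $f_{k_3}$, $\cD f_{k_3}$ have $L^2$ norms
$\preceq\eps$ on $|\xi'|\lesssim t^\nu$.

For non zero $\xi_1,\xi_2=O(t^\nu)$ one has $|\xi_1-\xi_2|\preceq|\La'(\xi_1)-\La'(\xi_2)|$. The
constants in the methods of stationary and non stationary phase depend polynomially on these
bounds. Hence, $\nu$ being small:
\begin{itemize}
\item[(a)] If $\iota_1\ne\iota_2$, then $|K_\iota|\preceq1$, and $K_\iota=O(t^{-10})$ for
$|h|\ge t^{-9/10}$. The latter bound holds also for the first derivatives of $K_\iota$ when
$|\xi'|\sim\la$.
\item[(b)] If $\iota_1=\iota_2$, the only critical point is $\xi_1=\xi_2$. It is non degenerate,
and $|K_\iota|\preceq t^{-1/2}$.
\end{itemize}
Operator norms are estimated below by Schur's test.

\step2{Non resonant terms}
Suppose that the number of minus signs in $\iota$ is not one. Then, up to sign, $\Phi_\iota$ is
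the sum of three of the four square roots minus the fourth. At most one frequency is not bounded
from below, so $1\preceq|\Phi_\iota|$. We write
$e^{it\Phi_\iota}=\partial_te^{it\Phi_\iota}/(i\Phi_\iota)$ and integrate by parts in time. By
(a) and (b), applied to the new amplitudes, we obtain $\partial_tE_1+E_2$ with
$\n{E_1}+t\n{E_2}\preceq\eps t^{-1/2}$.

\step3{The operator $\cL$}
Let $K_0=K_{+-+}+K_{-++}$, and let $\cL$ have kernel
$t\tilde\varphi_\la(\xi)K_0(\xi,\xi')\tilde\varphi_\la(\xi')$. The bound on $\n\cL$ follows from
\eqref{disp} and \eqref{tri}. By (a), only $|h|=|\xi-\xi'|\le t^{-9/10}$ matters. So a change of
size $\preceq|h|$ in the amplitude changes $\cL$ by an operator of norm $\preceq t^{-4/5}$.

This allows us to replace $\varphi_\la(\xi)$ by $\varphi_\la(\xi')$, which gives the first term
of \eqref{red}. If $k_1=k_2$, exchanging $\xi_1$ and $\xi_2$ shows that
$\overline{K_\iota(\xi',\xi)}$ is $K_\iota(\xi,\xi')$ with $\tilde c_\iota(\xi_1,\xi_2,\xi')$
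replaced by $\tilde c_\iota(\xi_2,\xi_1,\xi)$. This is again a change of size $\preceq|h|$,
whence the bound on $\cL-\cL^*$.

Next, $\partial_y+\partial_{y'}$ is a combination of $\partial_\xi+\partial_{\xi'}$ and
$h\partial_{\xi'}$ with coefficients $\preceq1$. On $K_0$ these fields produce factors
$\preceq1+t|h|$. Thus $\n{[\partial_y,\cL]}\preceq t\cdot t^{1/10}\cdot t^{-9/10}=t^{1/5}$.

To prove \eqref{Lloc}, we freeze the argument of $\cL$ at $\xi'=\xi$. The error is
$\preceq t^{-4/5}$ times the $H^1$ norm of this argument. It remains to compute
$t\int K_\iota\tilde\varphi_\la\,d\xi'$. For $\iota=(+,-,+)$ this is an integral in $(h,\xi_2)$
with phase $\La(\xi)-\La(\xi-h)-\La(\xi_2+h)+\La(\xi_2)$. Its only critical point is $(0,\xi)$.
There the phase vanishes, and the Hessian has determinant $-\La''(\xi)^2$ and signature zero.
Since $|\La''(\xi)|=\frac14\xi^{-3/2}$, Lemma~\ref{Lc} gives
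\[
t\int K_\iota\tilde\varphi_\la\,d\xi'
=\frac{3\tilde c_\iota(\xi,\xi,\xi)}{|\La''(\xi)|}\tilde\varphi_\la F_{k_1}\bar F_{k_2}
+O(t^{-1+C\nu})=\tilde\varphi_\la\alpha_{k_1}\bar\alpha_{k_2}+O(t^{-\kappa}).
\]
We used that $F_l-f_l$ and $\tilde c_\iota-c_\iota$ are $O(t^{-\nu/2+C\theta})$ at frequencies
$\sim\la$. The case $\iota=(-,+,+)$ gives the complex conjugate.

\step4{The term $\iota=(+,+,-)$}
With $\xi_0=(\xi+\xi')/2$, stationary phase gives
$K_\iota=t^{-1/2}e^{it\Omega}b+O(t^{-3/2+C\nu})$, where
\[
\Omega=\La(\xi)+\La(\xi')-2\La(\xi_0),\qquad
b=\frac{3e^{i\pi/4}}{2\sqrt{\pi|\La''(\xi_0)|}}\,
\tilde c_\iota(\xi_0,\xi_0,\xi')(F_{k_1}F_{k_2})(\xi_0).
\]
Put $p=\La(\xi)$, $p'=\La(\xi')$. The product of $\Omega$ with $p+p'+2\La(\xi_0)$ equals
$-(p-p')^2$ if $\xi'>0$, and $(p+p')\min(3p-p',3p'-p)$ if $\xi'<0$. Consequently
\begin{equation}\label{Om}
|\xi-\xi'|^2\preceq|\Omega|\quad(\xi'>0),\qquad
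\min(|\xi+9\xi'|,|9\xi+\xi'|)\preceq|\Omega|\quad(\xi'<0).
\end{equation}
We split the kernel by means of $\chi_0(t^{4/5}\Omega)$. By \eqref{Om}, the integral of
$1/|\Omega|$ over $|\Omega|\ge t^{-4/5}$, in either variable, is $\preceq t^{2/5}$. So an
integration by parts in time shows that the part carrying $1-\chi_0$ is negligible, with
$\n{E_1}+t\n{E_2}\preceq\eps t^{-1/10}$.

Consider the part carrying $\chi_0$. The region $\xi'<0$ gives an operator of norm
$\preceq t^{-1/2-4/5}$. (It contains the Benjamin-Feir resonances. We do not need the
cancellation found there in \cite{DZ}.) In the region $\xi'>0$ we have $|y-y'|\preceq t^{-2/5}$
and $|\Omega+(y-y')^2|\preceq|y-y'|^3$. We replace $\Omega$ by $-(y-y')^2$, $b$ and the Jacobian
factors by their values at $y'=y$, and $\varphi_\la(\xi)$ by $\zeta(t,\xi)\varphi_\la(\xi')$.
This changes the kernel by $\preceq t^{-1/2-1/5}$, and so the operator by $\preceq t^{-11/10}$.
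By Lemma~\ref{Lc}, $4y^3b(\xi,\xi)=\pi^{-1/2}e^{i\pi/4}A$ with
$A=\alpha_{k_1}\alpha_{k_2}+O(t^{-\kappa})$. We have reached
\[
t^{-1}\zeta A\,e^{i\pi/4}\sqrt{t/\pi}\int e^{-it(y-y')^2}
\chi_0\bigl(t^{4/5}(y-y')^2\bigr)\bar g(y')\,dy'.
\]
The same integration by parts in time removes the cut-off, and leaves
$t^{-1}\zeta Ae^{i\Theta}\bar g$. Since $e^{i\Theta}$ is unitary and
$\n g\lesssim\eps t^{C\theta}$, we may replace $A$ by $\alpha_{k_1}\alpha_{k_2}$.
\end{proof}

Set $\chi_\sigma=\jb\la^\sigma\varphi_\la/(\sqrt2\xi^2)$, so that $g=\chi_\sigma\alpha_{k_3}$. If
$k_3<K$ and $\sigma\le\sigma_{k_3+1}$, then $\n g_{H^1}\lesssim\eps t^{C\theta}$ by \eqref{f2}.
Using \eqref{Lloc} and $\n{(e^{i\Theta}-1)\bar g}\lesssim t^{-1/2}\n{\partial_yg}$, we get in
that case
\begin{equation}\label{red2}
3\jb\la^\sigma\varphi_\la I_{k_1k_2k_3}\equiv t^{-1}\chi_\sigma
(\bar\alpha_{k_1}\alpha_{k_2}\alpha_{k_3}+\alpha_{k_1}\bar\alpha_{k_2}\alpha_{k_3}
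+\alpha_{k_1}\alpha_{k_2}\bar\alpha_{k_3}).
\end{equation}

\section{Estimates for the profiles}\label{S4}

We first use \eqref{red2} to obtain uniform bounds for $\alpha_l$, $l<K$, and the decay of the
solution. We then use \eqref{red} to estimate all the profiles in $L^2$.

\subsection{Uniform estimates}

Regard for a moment $\log t,\alpha_0,\alpha_1,\dots$ as independent variables. Let $\cS$ be the
real derivation such that $\cS\log t=1$ and $\cS\alpha_j=\alpha_{j+1}$. Consider the system
\begin{equation}\label{ode}
\cD\alpha_l=-iN_l(\alpha),\qquad N_l=\cS^l(|\alpha_0|^2\alpha_0).
\end{equation}
The derivation along this system commutes with $\cS$. Hence the functions
$\beta_l=\cS^l(e^{i|\alpha_0|^2\log t}\alpha_0)$ are first integrals. Conversely,
\begin{equation}\label{ab}
\alpha_l=\cS^l(e^{-i|\beta_0|^2\log t}\beta_0)=e^{-i|\beta_0|^2\log t}(\beta_l+\pi_l).
\end{equation}
Here $\pi_l$ is a combination of terms $(\log t)^j\times$(a product of $2i+1$ factors
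$\beta_{l'}^\pm$, $l'\le l$), with $1\le i\le l$ and $j\le i$. For $l\ge1$, the coefficient of
$(\log t)^l$ in $\pi_l$ is $(-2i\RE(\bar\beta_0\beta_1))^l\beta_0$. From now on $\beta_l(t,\xi)$
denotes the value of $\beta_l$ on the actual profiles.

\begin{prop}\label{Pbeta}
Let $l<K$. For $|\xi|\sim\la$ and $T_\la\le t\le t'$,
\begin{equation}\label{b1}
\jb\la^{\sigma_{l+1}}|\beta_l(t',\xi)-\beta_l(t,\xi)|\lesssim\eps t^{-\kappa}.
\end{equation}
For all $t$ and $\xi$,
\begin{equation}\label{b2}
|\beta_l|+L^{-l}|\alpha_l|\lesssim\eps|\xi|^{11/8}\jb\xi^{r_1+1-\sigma_{l+1}}.
\end{equation}
\end{prop}

\begin{proof}
Let $\chi=\chi_{\sigma_{l+1}}$. By \eqref{cub} and \eqref{red2},
$\chi(\partial_t\alpha_j+it^{-1}N_j)\equiv0$ for $j\le l$. So $\chi\partial_t\beta_l$ is a sum of
terms $b(\partial_tE_1+E_2)$. Here $b$ is $\tilde\varphi_\la$ times a partial derivative of
$\beta_l$ with respect to some $\alpha_j^\pm$, and $\n b+\n{\cD b}\lesssim t^{C\theta}$ by
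\eqref{f2}. We integrate by parts in time. For $t\le t'\le2t$, we find that
$\chi(\beta_l(t')-\beta_l(t))$ is $O(\eps t^{-\kappa})$ in $L^1$. By \eqref{f2}, it is
$O(\eps t^{C\theta})$ in $H^1$. The inequality
$\n h_{L^\infty}\lesssim\n h_{L^1}^{1/3}\n h_{H^1}^{2/3}$ and a sum over dyadic time intervals
give \eqref{b1}.

For $t\le T_\la$ we have $t^{C\delta}\lesssim\la_*^{1/8}$, and the bound \eqref{b2} for $\beta_l$
follows from \eqref{f2}. It extends to $t\ge T_\la$ by \eqref{b1}, since
$T_\la^{-\kappa}\le\la_*^{-2}$. The bound for $\alpha_l$ then follows from \eqref{ab}.
\end{proof}

\begin{coro}\label{Cdec}
Let $m(\tau)=\tau\jb\tau^{-5/4}$. If $l<K$ and $\mu$ is homogeneous of degree
$d\le\sigma_{l+1}-r_0$, then
\begin{equation}\label{dec}
|\mu(D)S^lu^\pm(t,x)|\lesssim\eps L^lt^{-1/2}\bigl(|m(x/t)|+t^{-\delta}\bigr).
\end{equation}
\end{coro}

\begin{proof}
The function $S^l(u-w)$ is $O(\eps t^{-1+C\delta})$ in $L^p$ and $O(\eps t^{-1/2+C\delta})$ in
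$H^{\sigma_l-r_1}$. By interpolation, its contribution is $O(\eps t^{-1/2-\delta})$. So is that of
$w_l-W_l$, by \eqref{disp}. Stationary phase gives
\[
|\mu(D)W_l(t,x)|\lesssim t^{-1/2}|\xi_*|^{3/4+d}|F_l(t,\xi_*)|+\eps t^{-3/2+C\nu},
\qquad\xi_*=\sign(x)\,t^2/(4x^2).
\]
By \eqref{b2}, $|\xi_*|^{3/4+d}|F_l(t,\xi_*)|\lesssim\eps L^l|\xi_*|^{1/8}\jb{\xi_*}^{-4}
\lesssim\eps L^l|m(x/t)|$.
\end{proof}

For $l<K$, let $\beta_l^*=\beta_l(T)$, understood as a limit if $T=+\infty$. In the latter case
we define $f_\infty$ and $\rho$ by $\beta_0^*=\sqrt2\xi^2f_\infty$ and $\rho=|\beta_0^*|^2$. We
have $2\RE(\bar\alpha_0\alpha_1)=2\RE(\bar\beta_0\beta_1)=(\cD-2\xi\partial_\xi)|\alpha_0|^2$,
and $|\alpha_0|^2\to\rho$ locally uniformly. So, in the sense of distributions on
$\R\setminus\{0\}$,
\begin{equation}\label{avg}
\int_t^{et}\RE(\bar\alpha_0\alpha_1)\,\frac{dt'}{t'}\longrightarrow-\xi\rho'\qquad(t\to+\infty).
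\end{equation}

\subsection{$L^2$ estimates}

The next lemma is the point where a power of $t$ is replaced by a logarithm.

\begin{lemm}\label{Lmod}
Let $b\in L^\infty(\R)$ have small norm $\eps'$, and set $\fa=e^{-i|b|^2\log t}b$,
$\Pi=(1+\Theta)^{-1}$. Let $X$ solve, on $[T_1,T[$ with $T_1\ge T_0$,
\[
\cD X=-i\cL X-i\fa^2e^{i\Theta}\overline X+e,
\]
where the operators $\cL(t)$ are bounded. Assume that, for a fixed $\kappa\in\,]0,1/4]$, all $t$
in this interval and all $z\in\R$,
\begin{gather*}
\n{b(\cdot+z)-b}_{L^\infty}\lesssim t^{-\kappa}(1+\sqrt t|z|),\qquad
\n e\lesssim\eps t^{-\kappa},\qquad\n X+\n{\cD X}\lesssim\eps t^{\kappa/4},\\
\n{\cL-\cL^*}+\n{[\cL,\Pi]}+\n{(\cL-2|b|^2)\Pi^{1/2}}\lesssim t^{-\kappa}.
\end{gather*}
Then
\[
\n{X(t)}\lesssim(1+\eps'^2\log t)R_0,\qquad R_0=\n{X(T_1)}+\eps T_1^{-\kappa/8}.
\]
If $T=+\infty$, then $\RE(\bar\fa X)$ converges in the sense of distributions to some $p\in L^2$,
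and $(\log t)^{-1}e^{i|b|^2\log t}X\to-2ibp$ in $L^2$.
\end{lemm}

\begin{proof}
Let $\Gamma=(2\sqrt t)^{-1}D_y\Pi$. Since $\cD\Theta=-\Theta$, we have
\begin{equation}\label{alg}
\cD\Pi=\Gamma^2=\Pi(1-\Pi),\qquad
\cD(\Gamma^2e^{i\Theta})=\bigl(-i(1-\Pi)+(1+i-2\Pi)\Gamma^2\bigr)e^{i\Theta}.
\end{equation}
The convolution kernels of $\Pi$ and $\Gamma$ have modulus $\sqrt te^{-2\sqrt t|y|}$. So their
commutators with $\fa$, $|b|^2$ and $e^{i|b|^2\log t}$ have norm $O(t^{-\kappa}\log t)$. By the
equation and the assumptions on $\cL$,
\begin{equation}\label{GX}
\n{\Gamma\cD X}\lesssim\eps'^2\n{\Gamma X}+\eps t^{-\kappa/2}.
\end{equation}
We denote by $\mathcal E$ any quantity which is $O(\eps^2t^{-\kappa/4})$.

\step1{A Lyapunov functional}
Set
\[
J_1=\jb{(1-\Pi)X,X},\qquad J_2=-2\RE\jb{\fa^2\Gamma^2e^{i\Theta}\overline X,X}.
\]
As $\cL$ is almost self-adjoint and almost commutes with $\Pi$,
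\[
\cD J_1=-\n{\Gamma X}^2+2\RE\jb{-i\fa^2(1-\Pi)e^{i\Theta}\overline X,X}+\mathcal E .
\]
In $\cD J_2$, the term coming from $-i(1-\Pi)$ in \eqref{alg} cancels the second term above. All
other terms of $\cD J_2$ contain $\Gamma^2$, and we move one factor $\Gamma$ to the other side
of the scalar product. Using \eqref{GX} and $\cD\fa=-i|b|^2\fa$, we obtain
\[
\cD(J_1+J_2)\le-(1-C\eps'^2)\n{\Gamma X}^2+\mathcal E .
\]
In the same way $|J_2|\le C\eps'^2\n{\Gamma X}^2+\mathcal E\le\frac12J_1+\mathcal E$. Therefore
\begin{equation}\label{ghost}
\n{(1-\Pi)X(t)}^2+\int_{T_1}^t\n{\Gamma X}^2\,\frac{dt'}{t'}\lesssim R_0^2 .
\end{equation}

\step2{The nilpotent equation}
Up to $O(\eps t^{-\kappa/2})$ in $L^2$,
\[
\cD(\Pi X)=-2i|b|^2\Pi X-i\fa^2\overline{\Pi X}+\Gamma^2X-i\fa^2\Pi(e^{i\Theta}-1)\overline X .
\]
The operator $\Pi(e^{i\Theta}-1)$ is the product of $\Gamma^2$ and of a bounded multiplier. So
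$Y=e^{i|b|^2\log t}\Pi X$ solves
\[
\cD Y=\mathcal NY+\Gamma h+e',\qquad\mathcal NY=-2ib\RE(\bar bY),
\]
with $\n h\lesssim\n{\Gamma X}$ and $\n{e'}\lesssim\eps t^{-\kappa/2}$. By \eqref{alg}, the
symbol of $\Gamma$ satisfies $\int\Gamma^2\,dt/t\le1$. By the Plancherel and Cauchy-Schwarz
formulas, it follows that
\[
\Bigl\lVert\int_{t_1}^{t_2}\Gamma h\,\frac{dt}t\Bigr\rVert^2\le\int_{t_1}^{t_2}\n h^2\,\frac{dt}t .
\]
In view of \eqref{ghost}, the function $Y_0(t)=Y(T_1)+\int_{T_1}^t(\Gamma h+e')\,dt'/t'$ is
$O(R_0)$ in $L^2$, and it has a limit $Y_\infty$ if $T=+\infty$. Now $\mathcal N^2=0$. Hence
$\mathcal NY=\mathcal NY_0$ and
\[
Y(t)=Y_0(t)+\int_{T_1}^t\mathcal NY_0\,\frac{dt'}{t'}.
\]
Together with \eqref{ghost}, this gives the bound on $X$, and the strong limit with
$p=\RE(\bar bY_\infty)$. Finally $\RE(\bar\fa\Pi X)=\RE(\bar bY_0)\to p$, while
$\n{(1-\Pi)(\fa\phi)}=O(t^{-\kappa}\log t)$ for any test function $\phi$.
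\end{proof}

\begin{prop}\label{Plow}
Let $g_k=\jb\la^{\sigma_k}\varphi_\la f_k$. For $t\ge T_\la$,
\begin{align}
\n{g_0(t)}&\lesssim\n{g_0(T_\la)}+\eps\la_*^{-1/2},\label{g0}\\
\n{g_k(t)}&\lesssim(1+\eps^2\jb\la^{-2}\log t)\n{g_k(T_\la)}+\eps\la_*^{-1/2}L^k
\qquad(1\le k\le K).\label{gk}
\end{align}
If $T=+\infty$, then $\rho\in H^1_{\rm loc}(\R\setminus\{0\})$, and for $0\le k\le K$
\begin{equation}\label{lim}
(\log t)^{-k}e^{i\rho\log t}\varphi_\la f_k\longrightarrow
(2i\xi\rho')^k\varphi_\la f_\infty\quad\text{in }L^2 .
\end{equation}
\end{prop}

\begin{proof}
\step1{The estimate for $k\ge1$}
Write $g=g_k$, $\chi=\chi_{\sigma_k}$, $\cL=\cL_{00}$. In \eqref{cub} we apply \eqref{red} to
$3\cC(w,w,w_k)$, and \eqref{red2} to the other terms. We get
\[
\partial_tg\equiv-it^{-1}\bigl(\cL g+\zeta\alpha_0^2e^{i\Theta}\bar g+\chi N_k'\bigr),
\qquad N_k'=N_k-2|\alpha_0|^2\alpha_k-\alpha_0^2\bar\alpha_k,
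\]
where $N_k'$ involves only $\alpha_0,\dots,\alpha_{k-1}$. Call $\partial_tE_1+E_2$ the negligible
term in this equation.

Let $(\alpha_0^\flat,\dots,\alpha_k^\flat)$ be the exact solution of \eqref{ode} whose first
integrals are $(\beta_0^*,\dots,\beta_{k-1}^*,0)$, and let $g^\flat=\chi\alpha_k^\flat$. By
\eqref{b1}, $\jb\la^{\sigma_k}(\alpha_l-\alpha_l^\flat)=O(\eps t^{-\kappa})$ on
$\supp\tilde\varphi_\la$ for $l<k$. By \eqref{ab}, $\alpha_k^\flat$ is at least cubic in the
$\beta_l^*$, so that \eqref{b2} gives
\begin{equation}\label{flat}
\n{g^\flat(t)}\lesssim\eps\la_*^{-1}L^k .
\end{equation}
If we replace each $\beta_l^*$ by $\beta_l(t)$, we change $g^\flat$ by $O(\eps t^{-\kappa})$ in
$L^2$, and we obtain a function which is $O(\eps t^{C\theta})$ in $H^1$. Hence, by \eqref{Lloc}
and the bound on $\n\cL$,
\[
\cL g^\flat+\zeta\alpha_0^2e^{i\Theta}\overline{g^\flat}
=2|\alpha_0^\flat|^2g^\flat+(\alpha_0^\flat)^2\overline{g^\flat}+O(\eps t^{-\kappa}).
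\]
Take $b=\tilde\varphi_\la\beta_0^*$ and
$\zeta=\tilde\varphi_\la^2\exp\bigl(2i(1-\tilde\varphi_\la^2)|\beta_0^*|^2\log t\bigr)$, so that
$\zeta(\alpha_0^\flat)^2=\fa^2$. Then $X=g-E_1-g^\flat$ solves the equation of Lemma~\ref{Lmod}
with $T_1=T_\la$ and $\n e\lesssim\eps t^{-\kappa}$.

Let us check the other assumptions. By \eqref{b2}, $\eps'\lesssim\eps\jb\la^{-1}$. The function
$b$ differs by $O(t^{-\kappa})$ from $\tilde\varphi_\la\beta_0(t)$, whose $C^{1/2}$ norm is
$O(t^{C\theta})$. This gives the bound on its increments. We have
$\n X+\n{\cD X}\lesssim\eps t^{C\theta}$ by \eqref{f1} and the equation. Since
$[\cL,\Pi]=\Pi[\Theta,\cL]\Pi$, we have
$\n{[\cL,\Pi]}\lesssim t^{-1/2}\n{[\partial_y,\cL]}\lesssim t^{-1/4}$. The last assumption follows
from \eqref{Lloc}. Now \eqref{gk} is a consequence of the lemma and of \eqref{flat}, because
$L(T_\la)^k\lesssim\la_*^{1/2}$.

\step2{The limit for $k\ge1$}
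If $k=1$, then $\alpha_1^\flat=-i\rho\alpha_0^\flat$. So $g^\flat$ is bounded and
$\RE(\bar\fa X)=\chi\RE(\bar\alpha_0\alpha_1)+o(1)$. By \eqref{avg}, the function $p$ of the
lemma is $-\chi\xi\rho'$. This proves that $\rho\in H^1_{\rm loc}$, and \eqref{lim} for $k=1$. If
$k\ge2$, then $X=O(\log t)$ does not contribute to the limit. By \eqref{avg},
$\RE(\bar\beta_0^*\beta_1^*)=-\xi\rho'$, and \eqref{lim} is read off the leading coefficient
in \eqref{ab}.

\step3{The case $k=0$}
The limit follows from \eqref{b1}. Since $|\alpha_0|=|\beta_0|$, so does \eqref{g0} when $\la<1$.
When $\la\ge1$, \eqref{b1} bounds the variation of $\n{g_0}$ for $t\ge T_\la^{\sigma_0}$, since
then $\la^{\sigma_0}\le t^\theta$. It remains to consider $T_\la\le t\le T_\la^{\sigma_0}$. We
have $P_\la\cC(w-w^\sharp,w-w^\sharp,w-w^\sharp)=0$. So, at frequency $\la$, $\cC(w,w,w)$ is the
sum of $3\cC(w,w,w^\sharp)$ and of terms with at least two arguments $w^\sharp$. By \eqref{disp}
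and \eqref{tri}, the latter are $O(\eps t^{-1+C\delta}\la^{r-\sigma_0-\sigma_1})$ in $L^2$. To
the former we apply the last case of Proposition~\ref{Pred}. By \eqref{b2} and \eqref{f1},
$\n{\zeta\alpha_0^2e^{i\Theta}\bar g_0}\lesssim\eps\la^{-1}t^{C\delta}$. As $\cL$ is almost
self-adjoint, we obtain
\[
\cD\n{g_0-E_1}\lesssim\eps t^{-\kappa}+\eps\la^{-1}t^{C\delta}.
\]
The integral of the right hand side against $dt/t$ on this interval is $O(\eps\la^{-1/2})$.
\end{proof}

\section{Energy estimates for the $Z$-field system at high frequencies}\label{S5}

We now estimate the frequencies $\la\ge1$ for $t\le T_\la$. In this section, coefficients are
differentiated a number of times which depends only on $n$, and the degrees of the multipliers
are bounded in the same way. This is allowed since $n_0\gg n$.

\subsection{Classes of coefficients}

\begin{defi}
Let $0\le l\le K$. We denote by $\fL_l$ the space spanned by the functions $\mu(D)S^{l'}u^\pm$,
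with $\mu$ homogeneous of degree at least $1/2$ and $l'\le\min(l,K-1)$. We denote by $\fQ_l$ the
space of functions such that
\[
|\px^jc(t,x)|\lesssim\eps^2L^lt^{-1}\bigl(m(x/t)^2+t^{-\delta}\bigr).
\]
We set $\fC_l=\fL_l+\fQ_l$. If $\mathfrak X$ is one of these spaces, $\Psi^d(\mathfrak X)$ is the
set of finite sums of operators $c\,b(D)$, with $c\in\mathfrak X$ and $b(\xi)$ a smooth symbol of
order $d$.
\end{defi}

Let $a=1+B_t+VB_x$ be the Taylor coefficient. Let $\mathfrak A$ be the smallest set of functions
which contains $\eta_x$, $\psi_x$, $G(\eta)\psi$, $G(\eta)\eta$, and which is stable under $\px$,
under $G(\eta)$, and under composition with smooth functions of several variables vanishing at
$0$. By \eqref{ww} and \eqref{shape}, it is stable under $\partial_t$. So it contains $B$, $V$,
$a-1$, $a^{\pm1/2}-1$ and their derivatives. By Lemma~\ref{LO}, $\mathfrak A\subset\cO^1$.

\begin{lemm}\label{Lcl}
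$i)$ The product of an element of $\fC_l$ or of $\La^{-1}\fL_l$ with an element of $\fC_{l'}$ is
in $\fQ_{l+l'}$.

$ii)$ If $c\in\mathfrak A$ and $l<K$, then $Z^lc\in\fC_l$.

$iii)$ If $\mu$ is homogeneous and $l<K$, then $(\partial_t\pm i\La)\mu(D)S^lu^\pm\in\fQ_l$.
\end{lemm}

\begin{proof}
The first statement follows from \eqref{dec}. We claim that a homogeneous multiplier $\mu_0(D)$
of degree at least $1/2$ preserves $\fQ_l$. Indeed, it is the composition of a power of
$1-\px^2$ and of a convolution with a kernel which is $O(\jb z^{-3/2})$. Moreover
$m((x-z)/t)^2\le m(x/t)^2+C|z/t|^{1/4}$. This proves the claim.

By Lemma~\ref{LO} and induction, any $c\in\mathfrak A$ is the sum of an element of $\fL_0$, of an
element of $\cO^3$, and of terms $\mu_0(D)(\mu_1(D)u^\pm\cdot\mu_2(D)u^\pm)$, where $\mu_0$ is
either constant or of degree at least $1/2$. This gives $ii)$. The quadratic part
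$G_2+i\La\cF_2$ of $(\partial_t+i\La)u$ is of the same form, always with $\deg\mu_0\ge1/2$. This
gives $iii)$.
\end{proof}

\subsection{Commutation of the $Z$-field with the equations}

For $I=(j,k)$ set $|I|=j+k$, ${\rm reg}(I)=\sigma_k-j$, and
\[
\eta_I=\px^j(Z-2)^k\eta,\qquad\psi_I=\px^j(Z-3)^k\psi,\qquad G_I=\px^j(Z-1)^kG(\eta)\psi .
\]
We define $B_I,V_I$ like $G_I$, and $(BV)_I$ like $\eta_I$. All of these are the derivatives
$\partial_h^j\partial_\tau^k$, at $h=\tau=0$, of the corresponding quantities for the family of
solutions
\begin{equation}\label{fam}
\bigl(e^{-2\tau}\eta,\ e^{-3\tau}\psi\bigr)\bigl(e^\tau t,e^{2\tau}(x+h)\bigr).
\end{equation}
For $I=(\sigma_k,k)$ we define, using the good unknowns of \cite{La},
\[
\eta_k=\eta_I,\qquad\omega_k=\psi_I-B\eta_I,\qquad v_k=\sqrt a\,\eta_k+i\La\omega_k,
\qquad v=(v_0,\dots,v_K).
\]

\begin{lemm}\label{Lcomp}
One has $\n{\px^{\sigma_k}S^kU-v_k}+\n{S^k(U-u)}_{H^{\sigma_k-1/2}}\lesssim\eps^2t^{-1/4}$.
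\end{lemm}

\begin{proof}
We have $S^k\La=\La(Z-3)^k$. The function $(Z-3)^k(T_B\eta)$ is the sum of $T_BS^k\eta$ and of a
combination of terms $T'_{Z^lB}Z^{k'}\eta$ with $l+k'\le k$, $k'<k$. Here $T'$ is the paraproduct
defined by a power of $\xi\cdot\nabla_\xi$ applied to the cut-off function. For $\sigma>0$, the
$H^\sigma$ norm of $T'_cf$ is bounded both by $C\n c_{L^\infty}\n f_{H^\sigma}$ and by
$C\n c\,\n f_{W^{\sigma+1/2,\infty}}$ (see \cite[\S4.4]{AD1}). We take $\sigma=\sigma_k+1/2$, and
we use the first bound if $l<K$. If $l=K$, then $k'=0$ and we use the second one. Indeed,
interpolation between the two bounds of Assumption~\ref{A} gives
$\n\eta_{W^{\sigma_K+1,\infty}}\lesssim\eps t^{-1/3}$, because $\sigma_0\ge\sigma_K+n_0$. So all
these terms are $O(\eps^2t^{-1/4})$ in $H^{\sigma_k+1/2}$. Finally,
\[
\n{T_BS^k\eta}_{H^{\sigma_k}}+\n{\px^{\sigma_k}T_BS^k\eta-B\eta_k}_{H^1}
\lesssim\n B_{W^{2,\infty}}\n{S^k\eta}_{H^{\sigma_k}},
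\]
and $B$, $\sqrt a-1$ belong to $\cO^1$.
\end{proof}

In particular $\n v\lesssim\eps t^\delta$. Let $\tilde\La$ be a smooth, even, positive symbol
equal to $|\xi|^{1/2}$ for $|\xi|\ge1$. Set
\[
\cP=\partial_t+\mathcal J,\qquad
\mathcal J=\tfrac12(V\px+\px V)+\tfrac i2(\sqrt a\,\tilde\La+\tilde\La\sqrt a).
\]
The operator $\mathcal J$ is skew-adjoint. We say that $\mathbf P$ is \emph{of type} $\fC$ if
$(\mathbf Pv)_k=\sum_{l\le k}(P_{kl}v_{k-l}+P'_{kl}\bar v_{k-l})$ with
$P_{kl},P_{kl}'\in\Psi^0(\fC_l)$. The types $\fL$ and $\fQ$ are defined in the same way.

\begin{prop}\label{Psys}
One has $\cP v=\mathbf Pv+R$, with $\mathbf P$ of type $\fC$ and
$\n R_{H^{n-4}}\lesssim\eps t^{C\delta}$.
\end{prop}

\begin{proof}
We write $\simeq$ for equality modulo $O(\eps t^{C\delta})$ in $H^{n-3}$. Since $(\sigma_k)$ is
strictly decreasing, ${\rm reg}(I-J)\ge{\rm reg}(I)+|J|$.

\step1{Differentiation of the equations}
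Let $I=(j,k)$ with $\sigma_K-n\le j\le\sigma_k$. We claim that, the sums being over $J\le I$,
$|J|\le n$,
\begin{align}
G_I=\partial_t\eta_I&\simeq|D|\psi_I-\sum\binom IJ
\bigl[|D|(B_J\eta_{I-J})+\px(V_J\eta_{I-J})\bigr],\label{e1}\\
\partial_t\psi_I+\eta_I&\simeq\sum\binom IJ
\bigl[(BV)_J\px\eta_{I-J}-V_J\px\psi_{I-J}+B_JG_{I-J}\bigr].\label{e2}
\end{align}
We apply Fa\`a di Bruno's formula to $G(\eta)\psi$ along the family \eqref{fam}. It is a sum over
the partitions of a set of $|I|$ derivations. (It holds for any smooth pair, whether or not it
solves \eqref{ww}, and the resulting identity extends by density.) As $|I|>2n$, a partition has
at most one block with $|I|-n$ elements or more. If it has none, every block has ${\rm reg}>n$,
and the term is $\simeq0$ by Lemma~\ref{LDN} with $\sigma=n+1$.

Consider the partitions containing a given large block, of type $I-J$. Their sum is obtained by
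applying the $|J|$ remaining derivations to the operator \eqref{shape}, and by evaluating the
result at $(\eta_{I-J},\psi_{I-J})$. In \eqref{shape} we write $G(\eta)=|D|+\cK(\eta)\px$. By
Lemma~\ref{LDN} with $\sigma=\sigma_K-n$, the operator $\cK(\eta)$ and its derivatives of order
at most $n$ map $H^{-2}$ to $H^n$. This proves \eqref{e1}. The same argument proves \eqref{e2}.
Indeed, the partial derivatives of $\cF$ with respect to $\eta_x$, $\psi_x$, $G(\eta)\psi$ are
$BV$, $-V$, $B$, and $G_A\simeq0$ whenever ${\rm reg}(A)>n$.

\step2{Orders of the terms}
Now let $I=(\sigma_k,k)$ and $J=(j',l)$. If $l=K$, then
${\rm reg}(I-J)\ge\sigma_0-\sigma_K\ge n_0$, and the corresponding terms are $\simeq0$. If $l<K$,
the coefficients belong to $\fC_l$ by Lemma~\ref{Lcl}. Moreover, with
$d={\rm reg}(I-J)\ge|J|$,
\[
\eta_{I-J}\simeq\px^{-d}\eta_{k-l},\qquad\psi_{I-J}\simeq\px^{-d}(\omega_{k-l}+B\eta_{k-l}),
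\]
where the symbol of $\px^{-d}$ is smoothed near $\xi=0$. We smooth $|D|$ as well, and we expand
all compositions by symbolic calculus down to order $-n$. Then \eqref{e1} becomes
\begin{equation}\label{e3}
(\partial_t+V\px)\eta_k-|D|\omega_k\simeq\sum_l\Psi^0(\fC_l)\eta_{k-l}.
\end{equation}
In \eqref{e2}, the term $J=0$ combines with the left hand side to give
$(\partial_t+V\px)\omega_k+a\eta_k$. The terms with $|J|\ge2$ are of order at most $-1$ in the
unknowns $\eta_{k'},\omega_{k'}$. If $|J|=1$, the bracket equals
\[
B_J(G_{I-J}+V\px\eta_{I-J})-V_J(\px\psi_{I-J}-B\px\eta_{I-J}).
\]
We use \eqref{e1} for $I-J$. Up to terms of order $-1$, the bracket is then
$(B_J|D|-V_J\px)(\psi_{I-J}-B\eta_{I-J})$. The last factor is
$\px^{-d}\omega_{k-l}+[\px^{-d},B]\eta_{k-l}$, and the commutator has order at most $-2$. Hence
\begin{equation}\label{e4}
(\partial_t+V\px)\omega_k+a\eta_k\simeq
\sum_l\bigl(\Psi^0(\fC_l)\omega_{k-l}+\Psi^{-1}(\fC_l)\eta_{k-l}\bigr).
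\end{equation}
We multiply \eqref{e3} by $\sqrt a$ and apply $\tilde\La$ to \eqref{e4}. Then we substitute
$\eta_k=a^{-1/2}\RE v_k$ and $\omega_k\simeq\tilde\La^{-1}\IM v_k$. All the commutators which
appear have order at most $0$, with coefficients in $\fC_0$. This proves the proposition.
\end{proof}

\subsection{Energy estimate}

\begin{prop}\label{Phigh}
There is a sequence $(c_\la)$ with $\sum c_\la^2\lesssim1$ such that
$\n{P_\la v_k(t)}\lesssim\eps c_\la L^k$ for $k\le K$, $\la\ge1$ and $t\le T_\la$.
\end{prop}

\begin{proof}
\step1{Localization}
Let $n'=n-4\ge2/\theta+1$, and set
\[
\varpi_\la(\xi)=\bigl(\jb\xi/\la+\la/\jb\xi\bigr)^{-n'},\qquad z=\varpi_\la(D)v .
\]
Uniformly in $\la$, $\la^{n'}\varpi_\la$ is a symbol of order $n'$, and
$\varpi_\la^{(j)}/\varpi_\la$ is a symbol of order $-j$. So Proposition~\ref{Psys} and symbolic
calculus give
\[
\cP z=\mathbf Pz+R,\qquad\n R\lesssim\eps\la^{-n'}t^{C\delta},
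\]
with a new operator $\mathbf P$ of type $\fC$, whose symbols are bounded uniformly in $\la$. An
operator of order $-n$ acting on $z$ contributes only to $R$. We compute modulo such operators
in the next step.

\step2{Normal form}
We construct $\mathbf Q$, of the same triangular form as $\mathbf P$, such that
$[\partial_t+i\tilde\La,\mathbf Q]-\mathbf P$ is of type $\fQ$. Let $c=\mu(D)S^{l'}u^\pm$ belong
to $\fL_l$, and let $b$ be a symbol of order $d\le0$.

To a term $z\mapsto c\,b(D)z$ we associate $Qz=q\,b(D)z$, with $q=\pm i\La^{-1}c$. By
Lemma~\ref{Lcl}, $q_t-c\in\fQ_l$. Moreover $[\tilde\La,q]b(D)\in\Psi^{d-1/2}(\fL_l)$, since
only derivatives of $q$ appear in this operator.

To a term $z\mapsto c\,b(D)\bar z$ we associate $Qz=c\,(b/(2i\tilde\La))(D)\bar z$. Because of the
conjugation, the principal part of $[i\tilde\La,Q]z$ is $c\,b(D)\bar z$. The other terms of
$[\partial_t+i\tilde\La,Q]$ have order at most $d-1/2$ and coefficients in $\fC_l$.

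In both cases $[\partial_t+i\tilde\La,Q]$ is the given term, up to terms of type $\fQ$ and to
terms of type $\fL$ and order $d-1/2$. After $2n$ iterations we obtain $\mathbf Q$. Its
$\mathbb C$-linear part has order $0$, and its antilinear part has order $-1/2$. Now
$\mathcal J-i\tilde\La$ is the sum of $V\px$, with $V$ real, and of an element of
$\Psi^{1/2}(\fC_0)$. So $[\mathcal J-i\tilde\La,\mathbf Q]$ has order $0$. By Lemma~\ref{Lcl},
this commutator and $\mathbf Q\mathbf P$ are of type $\fQ$. Therefore $\tilde z=z-\mathbf Qz$
solves
\[
\cP\tilde z=\tilde{\mathbf P}z+\tilde R,\qquad\tilde{\mathbf P}\text{ of type }\fQ,\qquad
\n{\tilde R}\lesssim\eps\la^{-n'}t^{C\delta}.
\]
By \eqref{dec}, we have in addition
\begin{equation}\label{zz}
\sum_kL^{-k}\n{z_k-\tilde z_k}\lesssim\eps t^{-1/2}\sum_kL^{-k}\n{z_k}.
\end{equation}

\step3{Weighted energy}
Let $\mathsf w=3-2\jb{x/t}^{-1/2}$, and write $m$ for $m(x/t)$. Then $1\le\mathsf w\le3$ and
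$\partial_t\mathsf w=-m^2/t$. Set $E=\sum_kL^{-2k}\jb{\mathsf w\tilde z_k,\tilde z_k}$. Since $L$
is increasing and $\mathcal J$ is skew-adjoint,
\[
\frac{dE}{dt}\le\sum_kL^{-2k}\Bigl(-\frac1t\n{m\tilde z_k}^2
+\jb{[\mathcal J,\mathsf w]\tilde z_k,\tilde z_k}
+2\RE\jb{\mathsf w(\tilde{\mathbf P}z+\tilde R)_k,\tilde z_k}\Bigr).
\]
The commutator is the sum of $V\px\mathsf w=O(t^{-5/4})$ and of an operator of norm $O(1/t)$ from
$H^{-1/2}$ to $L^2$. Moreover $\n{\tilde z}_{H^{-1/2}}\lesssim\la^{-1/2}\n v$. Next, let
$c\in\fQ_l$ and let $b$ have order $0$. Since $\n{[m,b(D)]}\lesssim1/t$,
\[
|\jb{\mathsf w\,c\,b(D)z_{k-l}^\pm,\tilde z_k}|\lesssim\eps^2L^lt^{-1}
\bigl(\n{mz_{k-l}}\n{m\tilde z_k}+t^{-\delta}\n{z_{k-l}}\n{\tilde z_k}\bigr).
\]
The factor $L^l$ is exactly compensated by the weights $L^{-k}$. Using \eqref{zz}, we obtain
\[
\frac{dE}{dt}+\frac{1-C\eps^2}t\sum_kL^{-2k}\n{m\tilde z_k}^2
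\lesssim t^{-1-\delta}E+\eps^2t^{C\delta}\bigl(t^{-1}\la^{-1/2}+\la^{-n'}\bigr).
\]
The integral of the last term over $[T_0,T_\la]$ is $O(\eps^2\la^{-1/4})$. By Gronwall's lemma
and \eqref{zz}, the proposition holds with
$c_\la=\eps^{-1}\n{\varpi_\la(D)v(T_0)}+\la^{-1/8}$.
\end{proof}

\section{End of the proof}\label{S6}

\begin{proof}[Proof of Proposition~\ref{P0}]
The decay estimate is contained in Corollary~\ref{Cdec}. We denote by $(c_\la)$ various sequences
with $\sum c_\la^2\lesssim1$.

Let $\la<1$ and $t\le T_\la$. Since $\deg\mu_0\ge1/2$ in \eqref{struct}, the cubic terms of
\eqref{cub}, localized by $P_\la$, are $O(\eps\la^{1/2}t^{-1+C\delta})$ in $L^2$. Their time
integral is $O(\eps\la^{1/4})$. The remainder in \eqref{cub} is integrable in time with values in
$L^2$. By Minkowski's inequality, we get $\n{P_\la w_k(t)}\lesssim\eps c_\la$.

Next, by Lemma~\ref{Lcomp} and since $w-u\in\cO^2$, the function $S^kU-w_k$ is
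$O(\eps t^{-1/4})$ in $L^2$. Its part with frequencies $|\xi|\lesssim t^\theta$ is
$O(\eps t^{-1/5})$ in $H^{\sigma_k}$. So, for $\la\ge1$, Proposition~\ref{Phigh} gives
$\n{g_k(T_\la)}\lesssim\eps c_\la L(T_\la)^k$. We insert these bounds in Proposition~\ref{Plow},
and we use that $\la^{-2}L(T_\la)^k\lesssim1$ for $\la\ge1$. We obtain
$\n{g_k(t)}\lesssim\eps c_\la L^k$ for all $\la$ and all $t\ge T_\la$. Altogether, for all $t$
and $\la$,
\begin{equation}\label{env}
\jb\la^{\sigma_k}\n{P_\la S^kU(t)}\lesssim\eps c_\la L^k+\eps t^{-1/5}c_\la'(t),
\qquad\sum_\la\bigl(c_\la^2+c'_\la(t)^2\bigr)\lesssim1,
\end{equation}
where $c_\la$ does not depend on $t$. With Lemma~\ref{Lcomp} and $Z=S+2$, this proves \eqref{m1}.

Let $T=+\infty$. The limit \eqref{m3} for $S^kU$ follows from \eqref{lim}, \eqref{env} and
dominated convergence. It holds for $Z^kU$ as well, since for $k\ge1$ the difference
$Z^kU-S^kU$ is $O(L^{k-1})$ in $H^{\sigma_k}$.

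Assume that $u\not\equiv0$. The conserved energy $\int(\eta^2+\psi G(\eta)\psi)\,dx$ is then
positive. By \eqref{BIE}, it differs from $\n u^2$ by
$-\int\psi_x(\cA_1G(\eta)\psi+\cA_2\psi_x)\,dx=O(t^{-1/2+C\delta})$. Hence it equals
$\n{f_\infty}^2$, and $\rho\not\equiv0$. By \eqref{b2}, $\rho$ tends to $0$ at infinity. So
$(\rho^2)'=2\rho\rho'$ is non zero on a set of positive measure. On that set
$(\xi\rho')^kf_\infty\ne0$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T2}]
The constants in Proposition~\ref{P0} do not depend on $\eps$ or $T$, and $L\le1+\log t$. So
there is $T_*$, independent of $\eps$ and $T$, such that for $t\ge T_*$ this proposition improves
both bounds of Assumption~\ref{A} by a factor $1/2$.

It remains to control the interval $[T_0,T_*]$. For $t\le T_*$, let
$\mathcal M(t)=\sup_{[T_0,t]}M^{(K)}$. By the Sobolev embedding, Assumption~\ref{A} holds on
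$[T_0,t]$ with $\eps$ replaced by $C\mathcal M(t)$, where the constants may now depend on $T_*$.
Suppose that $\mathcal M(t)$ is small. The $L^2$ energy inequality for the system of
Proposition~\ref{Psys}, together with $\partial_tu\in\cO^1$, bounds the time derivative of
$\n v+\sum_k\n{S^ku}$ by $C\mathcal M(t)$. By Lemma~\ref{Lcomp}, this quantity is equivalent to
$M^{(K)}(t)$ up to $O(\mathcal M(t)^2)$. Gronwall's lemma and a continuity argument give
$\mathcal M(t)\le CM^{(K)}(T_0)$ for $t\le T_*$, provided $\eps_0$ is small.

Thus there is a constant $A$ such that Assumption~\ref{A} holds for $t\le T_*$ with $A\eps/2$ in
place of $\eps$. By the choice of $T_*$ and continuity, it holds on $[T_0,T[$ with $A\eps$ in
place of $\eps$. Proposition~\ref{P0} then gives both theorems.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AIT} A. Ai, M. Ifrim, D. Tataru, Two-dimensional gravity waves at low regularity II:
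global solutions, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 39 (2022), 819--884.

\bibitem{AD1} T. Alazard, J.-M. Delort, \emph{Sobolev estimates for two dimensional gravity water
waves}, Ast\'erisque 374 (2015). Numbering as in arXiv:1307.3836.

\bibitem{AD2} T. Alazard, J.-M. Delort, Global solutions and asymptotic behavior for two
dimensional gravity water waves, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015), 1149--1238.

\bibitem{AM} T. Alazard, G. M\'etivier, Paralinearization of the Dirichlet to Neumann operator,
and regularity of three-dimensional water waves, \emph{Comm. Partial Differential Equations} 34
(2009), 1632--1704.

\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in two space
dimensions I, \emph{Invent. Math.} 145 (2001), 597--618.

\bibitem{BV} V. Banica, L. Vega, Scattering for 1D cubic NLS and singular vortex dynamics,
\emph{J. Eur. Math. Soc.} 14 (2012), 209--253.

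\bibitem{BFP} M. Berti, R. Feola, F. Pusateri, Birkhoff normal form and long time existence for
periodic gravity water waves, \emph{Comm. Pure Appl. Math.} 76 (2023), 1416--1494.

\bibitem{CS1} W. Craig, C. Sulem, Numerical simulation of gravity waves, \emph{J. Comput. Phys.}
108 (1993), 73--83.

\bibitem{CS2} W. Craig, C. Sulem, Mapping properties of normal forms transformations for water
waves, \emph{Boll. Unione Mat. Ital.} 9 (2016), 289--318.

\bibitem{DIP} Y. Deng, A. D. Ionescu, F. Pusateri, On the wave turbulence theory of 2D gravity
waves, I: deterministic energy estimates, arXiv:2211.10826.

\bibitem{DZ} A. I. Dyachenko, V. E. Zakharov, Is free-surface hydrodynamics an integrable
system?, \emph{Phys. Lett. A} 190 (1994), 144--148.

\bibitem{HN} N. Hayashi, P. I. Naumkin, Asymptotics for large time of solutions to the nonlinear
Schr\"odinger and Hartree equations, \emph{Amer. J. Math.} 120 (1998), 369--389.

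\bibitem{HIT} J. K. Hunter, M. Ifrim, D. Tataru, Two dimensional water waves in holomorphic
coordinates, \emph{Comm. Math. Phys.} 346 (2016), 483--552.

\bibitem{IT} M. Ifrim, D. Tataru, Two dimensional water waves in holomorphic coordinates II:
global solutions, \emph{Bull. Soc. Math. France} 144 (2016), 369--394.

\bibitem{IP} A. D. Ionescu, F. Pusateri, Global solutions for the gravity water waves system in
2d, \emph{Invent. Math.} 199 (2015), 653--804.

\bibitem{La} D. Lannes, Well-posedness of the water-waves equations, \emph{J. Amer. Math. Soc.}
18 (2005), 605--654.

\bibitem{Wa} X. Wang, Global infinite energy solutions for the 2D gravity water waves system,
\emph{Comm. Pure Appl. Math.} 71 (2018), 90--162.

\bibitem{Wu} S. Wu, Almost global wellposedness of the 2-D full water wave problem,
\emph{Invent. Math.} 177 (2009), 45--135.

\bibitem{Za} V. E. Zakharov, Stability of periodic waves of finite amplitude on the surface of a
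deep fluid, \emph{J. Appl. Mech. Tech. Phys.} 9 (1968), 190--194.

\end{thebibliography}
\end{document}
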